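\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\hb{\mathcal{B}}
\def\hc{\mathcal{C}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hm{\mathcal{M}}
\def\hn{\mathcal{N}}
\def\hp{\mathcal{P}}
\def\hs{\mathcal{S}}
\def\hht{\mathcal{T}}
\def\hu{\mathcal{U}}
\def\hv{\mathcal{V}}
\def\hw{\mathcal{W}}
\def\ex{\mathrm{ex}}

\title{\bf\Large Hilton--Milner theorems for simplex-free and $d$-Helly families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-simplex consists of $d+1$ sets with empty intersection, any $d$ of which have a common point. A family is $d$-Helly if it contains no simplex of dimension $d$ or more. By the recently settled Erd\H{o}s--Chv\'atal conjecture, the largest $k$-graphs without a $d$-simplex are stars.

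We prove the corresponding Hilton--Milner theorem for every $d\ge3$. If $k>d$, $n\ge 2k-d+2$ and $n\ge n_0(d)$, then a largest $d$-simplex-free or $d$-Helly family in $\binom{[n]}k$ that is not a star has exactly one edge outside a star. Its size is given by a weighted problem for $(d-1)$-simplices on $k$ points. For $n\le k^2/(C\log k)$ we find the unique extremal family, while for $n\ge 2k^2/\log k$ the answer is governed by a hypergraph Tur\'an number. For $d$-Helly families we also determine the maximum when $n<2k-d+2$. This answers a 1993 question of Tuza for all $k>d$ and $n\ge n_0(d)$.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $\binom Vk$ for the family of $k$-element subsets of $V$. A subfamily of $\binom{[n]}k$ is a {\it $k$-graph}. A family is a {\it star} if its members have a common point, and {\it non-trivial} otherwise.

Erd\H{o}s, Ko and Rado \cite{EKR} showed that for $n\ge2k$ no intersecting $k$-graph is larger than a full star. Hilton and Milner found how much is lost when stars are excluded.

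\begin{thm}[\cite{HM}]
If $n>2k$ and $\hf\subset\binom{[n]}k$ is intersecting and non-trivial, then $|\hf|\le\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$.
\end{thm}

Two disjoint sets are the first member of the following series of configurations.

\begin{defn}
A {\it $d$-simplex} is a collection of $d+1$ sets with empty intersection, any $d$ of which have a common point. A family is {\it $d$-simplex-free} if it contains no $d$-simplex, and {\it $d$-Helly} if it contains no $i$-simplex with $i\ge d$.
\end{defn}

Equivalently, a family is $d$-Helly if each subfamily with empty intersection contains at most $d$ members with empty intersection. A $2$-simplex is called a {\it triangle}.

Bollob\'as and Duchet \cite{BD} and Mulder \cite{Mu} proved that for $k>d$ a $d$-Helly $k$-graph has at most $\binom{n-1}{k-1}$ edges. Erd\H{o}s \cite{E}, for $d=2$, and Chv\'atal \cite{Ch} conjectured that forbidding the $d$-simplex alone is enough. After a long series of partial results, among them \cite{F81,FF,MV,KM,KL,Cu}, Huang recently completed the proof.

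\begin{thm}[\cite{Hu}]
Let $k>d\ge2$ and $n\ge(d+1)k/d$. If $\hf\subset\binom{[n]}k$ is $d$-simplex-free, then $|\hf|\le\binom{n-1}{k-1}$, with equality only for a full star.
\end{thm}

In 1993 Tuza \cite{T93} asked for the maximum size of a {\it non-trivial} $d$-Helly $k$-graph. He answered this for $d=2$ and $n>n_0(k)$ in \cite{T94}. Frankl and Wang made the range explicit and extended the bound to triangles.

\begin{thm}[\cite{FW}]
Let $\hf\subset\binom{[n]}k$ be non-trivial. Suppose that $\hf$ is $2$-Helly and $n\ge2k\ge10$, or that $\hf$ is triangle-free, $k\ge7$ and $n\ge12k^2$. Then
\[
|\hf|\le\binom{n-2}{k-2}+\binom{n-k-1}{k-1}+1.
\]
\end{thm}

For $d\ge3$, Cambie and Salia \cite{CS} solved Tuza's problem in the boundary case $n=dk/(d-1)$. Simplex-free families of nearly maximum size are known to be close to stars in several ranges \cite{MR,KM,KL,Li}, but we know of no exact result for non-trivial ones.

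In this paper we treat all $d\ge3$, with $n$ large in terms of $d$ only. The two problems can be handled together. Let {\it property $P_d$} mean either ``$d$-simplex-free'' or ``$d$-Helly'', with the same choice throughout a statement and its proof.

\begin{example}\label{ex-main}
Let $T=\{2,\dots,k+1\}$ and $w_i=\binom{n-k-1}{k-1-i}$. For $\hg\subset2^T$ put
\[
\hf_{\hg}=\{T\}\cup\left\{F\in\tbinom{[n]}k\colon 1\in F,\ F\cap T\in\hg\right\},\qquad w(\hg)=\sum_{G\in\hg}w_{|G|}.
\]
Then $|\hf_\hg|=1+w(\hg)$. Define
\[
W=W(n,k,d)=\max\{w(\hg)\colon \hg\subset2^T\text{ has property }P_{d-1}\}.
\]
\end{example}

If $\hg$ has property $P_{d-1}$, then $\hf_\hg$ has property $P_d$ (Fact \ref{fact-trace}). Every member of an $i$-simplex has at least $i$ points, so we may add to $\hg$ all sets of size at most $d-2$. For $n\ge2k-d+2$ this makes $\hf_\hg$ non-trivial. Thus the following bound is attained.

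\begin{thm}\label{thm-main}
For every $d\ge3$ there is $n_0(d)$ with the following property. Let $k>d$, $n\ge2k-d+2$ and $n\ge n_0(d)$. If $\hf\subset\binom{[n]}k$ is non-trivial and has property $P_d$, then
\[
|\hf|\le1+W(n,k,d).
\]
In case of equality $\hf$ is isomorphic to $\hf_\hg$ for some $\hg$ attaining $W$.
\end{thm}

Next we evaluate $W$. One candidate is the $(d-1)$-Helly family $\hg^*=\{G\subset T\colon 2\in G\text{ or }|G|\le d-2\}$. It gives $\hht_d=\hf_{\hg^*}$, which for $d=2$ is Tuza's family, and
\[
|\hht_d|=\binom{n-2}{k-2}+\sum_{i=0}^{d-2}\binom{k-1}i\binom{n-k-1}{k-1-i}+1.
\]
Let $\ex(k,d)$ be the Tur\'an number of the complete $(d-1)$-graph on $d$ vertices: the largest size of a subfamily of $\binom{[k]}{d-1}$ not containing all $(d-1)$-subsets of a $d$-set.

\begin{thm}\label{thm-value}
Let $n,k,d$ be as in Theorem \ref{thm-main}.
\begin{itemize}
\item[(i)] There is $C=C(d)$ such that for $n\le k^2/(C\log k)$ the family $\hht_d$ is, up to isomorphism, the only extremal family.
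\item[(ii)] If $n>2k$ and $\kappa=k/(n-2k)$, then
\[
W=\sum_{i=0}^{d-2}\binom kiw_i+\bigl(\ex(k,d)+\theta\bigr)w_{d-1},\qquad 0\le\theta\le2k^{d-1}\kappa e^{k\kappa}.
\]
\item[(iii)] If $d=3$ and $n\ge20k^2$, then $W=w_0+kw_1+\lfloor k^2/4\rfloor w_2$.
\end{itemize}
\end{thm}

For $k\to\infty$ and $n\ge2k^2/\log k$ the error $\theta$ is $o(\ex(k,d))$, and $\hht_d$ is not extremal. So the range in (i) has the right order of magnitude. For fixed $k$, the extremal family falls short of a full star by
\[
\left(\binom k{d-1}-\ex(k,d)+o(1)\right)\binom n{k-d}
\]
edges. For $d\ge4$, evaluating this is Tur\'an's hypergraph problem, which is why Theorem \ref{thm-main} is stated in terms of $W$.

For $n<2k-d+2$ the family $\hht_d$ is a star, and Tuza's problem has a different answer. We may assume $n\ge dk/(d-1)$, since otherwise any $d$ edges intersect and every $d$-Helly $k$-graph is a star.

\begin{example}\label{ex-helly}
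Let $dk/(d-1)\le n\le2k-d+1$, and put
\[
\ell=n-k,\qquad j=\left\lceil\frac{n-d}{\ell-1}\right\rceil,\qquad t=d-j,\qquad y=n-(j-1)\ell .
\]
Choose pairwise disjoint $\ell$-sets $C_1,\dots,C_{j-1}$ with $C_i\cap[j]=\{i\}$. Let $\hh$ consist of their complements and of all $k$-sets $F\supset[j-1]$ that contain $j$ or have at most $t$ points outside $C_1\cup\dots\cup C_{j-1}$.
\end{example}

\begin{thm}\label{thm-helly}
Let $d\ge3$, $n\ge n_0(d)$ and $dk/(d-1)\le n\le2k-d+1$. The maximum size of a non-trivial $d$-Helly family in $\binom{[n]}k$ is
\[
|\hh|=\binom{n-j}{k-j}+\sum_{i=0}^t\binom{y-1}i\binom{(j-1)(\ell-1)}{k-j+1-i}+j-1.
\]
\end{thm}

For $n=dk/(d-1)$ this is the value $\binom{n-d}{k-d}+d$ of \cite{CS}. For $k<d$ every $k$-graph is $d$-Helly, and $k=d$ is Tur\'an's problem itself. So Theorems \ref{thm-main} and \ref{thm-helly} cover all remaining cases of Tuza's question with $d\ge3$ and $n\ge n_0(d)$.

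The proofs rest on four lemmas. To state them we need some notation. Put
\[
\hf(J)=\{F\setminus J\colon J\subset F\in\hf\},\quad \hf(\bar x)=\{F\in\hf\colon x\notin F\},\quad \hf|_Y=\{F\cap Y\colon F\in\hf\},
\]
and $\hf(x)=\hf(\{x\})$. We write $A+x$ and $A-x$ for $A\cup\{x\}$ and $A\setminus\{x\}$. The {\it density} of $\hg\subset\binom Vk$ is $\mu(\hg)=|\hg|/\binom{|V|}k$, and $p=k/n$.

Asymptotic notation refers to a sequence of instances whose ground sets grow, while $d,r,s,j,t$ stay fixed. By $\Omega(g)$ we mean at least a positive constant times $g$, and ``whp'' means with probability $1-o(1)$. We pass to subsequences freely.

The first two lemmas apply far below the size of a star. This is necessary, because for $n\le k^2/(C\log k)$ the family $\hht_d$ has only about $p$ times as many edges as a full star.

\begin{lem}\label{lem-sparse}
Let $s\in\{1,2\}$, $r\ge s+2$, $k=o(n)$ and $\log n=o(k)$. If $\hg\subset\binom{[n]}k$ is $(r-1)$-simplex-free and $\mu(\hg)\ge p^s/2$, then $|\hg(\bar x)|\le e^{-\Omega(k)}\binom nk$ for some $x$.
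\end{lem}

\begin{lem}\label{lem-dense}
Let $s\in\{1,2\}$, $r\ge s+2$, $k=\Omega(n)$ and $k\le n/2+O(1)$. Suppose that $\hg\subset\binom{[n]}k$, $\mu(\hg)\ge p^s-o(1)$, and $\hg|_Y$ is $(r-1)$-simplex-free for some $Y\subset[n]$ with $|Y|=\Omega(n)$. Then $|\hg(\bar x)|=o\bigl(\binom nk\bigr)$ for some $x$.
\end{lem}

\begin{lem}\label{lem-small}
Let $3\le d<k<(\log n)^2$. If $\hf\subset\binom{[n]}k$ is $d$-simplex-free and $|\hf|\ge\binom{n-1}{k-1}-\binom k{d-1}\binom n{k-d}$, then $|\hf(\bar x)|=o\bigl(\binom n{k-d}\bigr)$ for some $x$.
\end{lem}

\begin{lem}\label{lem-sum}
Let $j\ge2$, $t\ge0$ and $|V|=v=(j-1)a+u$, where $u=\Omega(v)$ and $u\le a+t$. Let $N$ be the number of $a$-subsets of $V$ containing all but at most $t$ points of a given $u$-set. Suppose that $\hc_1,\dots,\hc_j\subset\binom Va$ are non-empty and $|V\setminus\bigcup_i C_i|\le t$ whenever $C_i\in\hc_i$ for all $i$. Then $\sum_i|\hc_i|\le N+j-1$ for large $v$. In case of equality, $j-1$ of the families have just one member.
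\end{lem}

The bound for $j=2$ in the last lemma is a case of a theorem of Wang and Zhang \cite{WZ}. The idea of replacing a simplex-free family by a multiply intersecting one, used in Section 3, comes from the junta method \cite{DF,KL,Li}. We obtain that family by a direct counting argument, similar in spirit to the one in \cite{ALWZ}.

\section{Preliminaries and proof of Theorem \ref{thm-main}}

The first fact is immediate from the definition.

\begin{fact}\label{fact-trace}
Let $x\notin T$, $i\ge2$ and $x\in F_1\cap\dots\cap F_i$. Then $T,F_1,\dots,F_i$ form an $i$-simplex if and only if $F_1\cap T,\dots,F_i\cap T$ form an $(i-1)$-simplex. In particular, if $\hf$ has property $P_d$ and $T\in\hf(\bar x)$, then $\hf(x)|_T$ has property $P_{d-1}$.
\end{fact}

The next observation is used by Currier \cite{Cu}.

\begin{fact}\label{fact-exchange}
Let $D\subsetneq F$ and $|D|=r\ge2$. For $z\in D$ let $F_z=F-z+z'$, where the points $z'\notin F$ are not all equal. Then every set $G$ with $G\cap F=D$ forms an $r$-simplex with the sets $F_z$.
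\end{fact}

\begin{proof}
We have $\bigcap_zF_z=F\setminus D$, which is non-empty and disjoint from $G$. The point $z$ lies in all the sets except $F_z$.
\end{proof}

For a $k$-graph $\hg$, let $\partial\hg$ be the family of $(k-1)$-subsets of its edges.

\begin{fact}\label{fact-shadow}
If $k>r\ge2$ and the $k$-graph $\hg$ is $r$-simplex-free, then $|\hg|\le k|\partial\hg|$.
\end{fact}

\begin{proof}
As long as some $(k-1)$-set lies in at least one and at most $k$ edges, delete these edges. At most $k|\partial\hg|$ edges are deleted. Suppose that an edge $F$ survives, and take $D\in\binom Fr$. In any surviving edge, any point can be replaced by a point outside $F$, and $F$ itself allows $k$ replacements of each point. So there are edges $F_z$ as in Fact \ref{fact-exchange}. Replacing the points of $F\setminus D$ one by one gives an edge $G$ with $G\cap F=D$, a contradiction.
\end{proof}

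\begin{fact}\label{fact-weight}
Let $n>2k$ and $\kappa=k/(n-2k)$. If $\hg\subset2^T$ is $(d-1)$-simplex-free, then its members of size at least $d$ have total weight at most $2k^{d-1}\kappa e^{k\kappa}w_{d-1}$.
\end{fact}

\begin{proof}
We have $w_{i+1}\le\kappa w_i$. By Fact \ref{fact-shadow} the weight in question is at most
\[
\sum_{i\ge d}i\binom k{i-1}w_i\le w_{d-1}\sum_{h\ge0}\frac{(d+h)k^{d-1+h}\kappa^{h+1}}{(d-1+h)!}\le 2k^{d-1}\kappa\, w_{d-1}\sum_{h\ge0}\frac{(k\kappa)^h}{h!}.\qedhere
\]
\end{proof}

A family of $(d-1)$-sets contains a $(d-1)$-simplex exactly when it contains all $(d-1)$-subsets of a $d$-set, and it contains no larger simplex. Adding all smaller sets to an extremal such family gives
\begin{equation}\label{eq-lower}
W\ge\sum_{i=0}^{d-2}\binom kiw_i+\ex(k,d)\,w_{d-1}.
\end{equation}

\begin{fact}\label{fact-turan}
If $k>d\ge3$, then $\ex(k,d)>\binom{k-1}{d-2}$.
\end{fact}

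\begin{proof}
For $k=d+1$, delete from $\binom{[k]}{d-1}$ the complements of $\lceil k/2\rceil<d$ pairs covering $[k]$. More than $\binom d2$ sets remain. To pass from $k$ to $k+1$, add the $\binom{k-1}{d-3}$ sets containing both $1$ and $k+1$. Neither step leaves a $d$-set with all of its $(d-1)$-subsets present.
\end{proof}

The last preliminary lemma shows that imposing the trace condition on two sets is costly. Let $r\ge1$, $|V|=v$, $Y\in\binom Vy$ and $y\ge r+1$. For $a\in Y$ put
\[
\hs^*(Y,a)=\left\{E\in\tbinom Vm\colon a\in E\text{ or }|E\cap Y|<r\right\},\qquad S^*(y)=|\hs^*(Y,a)|.
\]
Let $S(y)\ge S^*(y)$ be the largest size of a family in $\binom Vm$ whose trace on $Y$ has property $P_r$.

\begin{lem}\label{lem-gap}
Let $v\ge2y$, let $Y,Y'\in\binom Vy$ be distinct, and let $\hs\subset\binom Vm$. If $\hs|_Y$ and $\hs|_{Y'}$ have property $P_r$, then
\[
|\hs|\le S(y)-\binom{v-2y}{m-r}\qquad\text{or}\qquad|\hs|\le S^*(y)-\binom{v-2y}{m-r-1}.
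\]
\end{lem}

\begin{proof}
Choose $a\in Y\setminus Y'$ and $b\in Y'\setminus Y$. Suppose that some $A\in\binom Yr$ containing $a$ is not in $\hs|_Y$. The $m$-sets $E$ with $E\cap(Y\cup Y')=A$ are not in $\hs$ and meet $Y'$ in fewer than $r$ points. Adding them to $\hs$ preserves property $P_r$ on $Y'$, which gives the first inequality.

So we may assume that $\hs|_Y$ contains every $r$-subset of $Y$ through $a$, and likewise for $Y'$ and $b$. Every $G\in\hs|_Y$ with $|G|\ge r$ then contains $a$. Otherwise, for $A\in\binom Gr$, the sets $G$ and $A-z+a$, $z\in A$, form an $r$-simplex. Hence $\hs\subset\hs^*(Y,a)\cap\hs^*(Y',b)$. Fix an $r$-subset $A$ of $Y'-b$. The $m$-sets $E$ with $E\cap(Y\cup Y')=A+a$ lie in $\hs^*(Y,a)\setminus\hs^*(Y',b)$, which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Consider a sequence of non-trivial families $\hf$ with property $P_d$, $|\hf|\ge1+W\ge|\hht_d|$ and $n\to\infty$. By Fact \ref{fact-trace} it suffices to show that, for large $n$, some $x$ has $|\hf(\bar x)|=1$. We may assume that one of three cases holds.

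\medskip\noindent{\bf Case 1.} $k=\Omega(n)$.

Lemma \ref{lem-dense} with $s=2$, $r=d+1$ and $Y=[n]$ gives a point $x$ that lies in almost all edges. Thus $\mu(\hf(x))\ge p-o(1)$. Choose $T\in\hf(\bar x)$. By Fact \ref{fact-trace} we can apply the lemma to $\hf(x)$ with $s=1$, $r=d$ and $Y=T$, and we get a second such point $x'$. As $|\hf|\ge\binom{n-2}{k-2}$, almost all $k$-sets containing $x$ and $x'$ belong to $\hf$. Put $V=[n]\setminus\{x,x'\}$.

Let $r\in\{d-1,d\}$ and $A\in\binom Vr$. Choose $(k-r-1)$-sets $E_z\subset V\setminus A$, $z\in A$, at random so that each is uniformly distributed and two of them are disjoint. This is possible since $2k-n\le r$. Each set $F_z=\{x,x'\}\cup(A-z)\cup E_z$ is uniform among $\Omega\bigl(\binom{n-2}{k-2}\bigr)$ sets. So for some choice all $F_z$ are in $\hf$, and $\bigcap_zF_z=\{x,x'\}$.

If an edge $X$ avoids both $x$ and $x'$, take $r=d$ and $A\subset X$. If edges $X\not\ni x$ and $X'\not\ni x'$, with $x'\in X$ and $x\in X'$, have $d-1$ common points, take $r=d-1$ and $A\subset X\cap X'$. In both cases we obtain a $d$-simplex. Hence neither case occurs.

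Now apply Lemma \ref{lem-sum} to the complements in $V$ of the members of $\hf(\bar x)$ and of $\hf(\bar x')$, with $j=2$, $t=d-2$, $a=n-k-1$ and $u=k-1$. The condition $u\le a+t$ is exactly $n\ge2k-d+2$. We get $|\hf|\le\binom{n-2}{k-2}+N+1=|\hht_d|$. Equality must hold, so one of the two families has a single member, and $\hf$ is isomorphic to $\hht_d$.

\medskip\noindent{\bf Case 2.} $k=o(n)$ and $k\ge(\log n)^2$.

Lemma \ref{lem-sparse} with $s=2$ gives $x$ with $|\hf(\bar x)|\le e^{-\Omega(k)}\binom nk$. Suppose that $\hf(\bar x)$ has two members. Apply Lemma \ref{lem-gap} to them, with $\hs=\hf(x)$, $V=[n]-x$, $m=k-1$, $y=k$ and $r=d-1$. Here $S(k)=W$, so
\[
|\hf(x)|\le W-\binom{n-1-2k}{k-d-1}=W-e^{-o(k)}\binom nk .
\]
Thus $|\hf|<W$, a contradiction.

\medskip\noindent{\bf Case 3.} $k<(\log n)^2$.

Put $M=\binom n{k-d}$. At most $\binom k{d-1}M$ of the $(k-1)$-sets meet $T$ in $d-1$ or more points, so $W\ge\binom{n-1}{k-1}-\binom k{d-1}M$. Lemma \ref{lem-small} gives $x$ with $|\hf(\bar x)|=o(M)$.

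Both $w_{d-1}$ and $\binom{n-1-2k}{k-d}$ equal $(1-o(1))M$. Facts \ref{fact-weight} and \ref{fact-turan} together with \eqref{eq-lower} show that $S^*(k)=w(\hg^*)\le W-(1-o(1))M$. So if $|\hf(\bar x)|\ge2$, either alternative of Lemma \ref{lem-gap} yields $|\hf(x)|\le W-(1-o(1))M$. Again $|\hf|<W$, a contradiction.
\end{proof}

\section{Proofs of Lemmas \ref{lem-sparse} and \ref{lem-dense}}

A {\it $q$-random} set contains each point independently with probability $q$. Let $\mu_q(\hu)$ be the probability that it belongs to $\hu\subset2^{[n]}$. An {\it up-set} is a family closed under taking supersets. A family is {\it $r$-wise intersecting} if any $r$ of its members, not necessarily distinct, have a common point.

Brace and Daykin \cite{BrD} proved that a non-trivial $r$-wise intersecting family has $\mu_{1/2}(\hu)\le(r+2)/2^{r+1}$. An up-set satisfies $\mu_{q^\gamma}(\hu)\le\mu_q(\hu)^\gamma$ for $\gamma\ge1$, see \cite[Chapter 2]{Gr}. Since $\log_2(16/5)>1.4$ and $\log_2(16/3)>2.4$, we obtain the following.

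\begin{fact}\label{fact-BD}
Let $s\in\{1,2\}$, $r\ge s+2$ and $q\le1/2$. A non-trivial $r$-wise intersecting up-set $\hu$ satisfies $\mu_q(\hu)\le q^{s+0.4}$.
\end{fact}

We say that $\hg$ {\it shatters} $D$ if $\hg|_D=2^D$.

\begin{fact}\label{fact-pattern}
Let $c\le k/n\le1-c$. Suppose that $\hg\subset\binom{[n]}k$ shatters none of $L$ pairwise disjoint sets of size at most $r$. Then $\mu(\hg)\le(n+1)(1-c^r)^L$. If $L$ is fixed, then also $\mu(\hg)\le(1-c^r)^L+o(1)$.
\end{fact}

\begin{proof}
Fix a missing trace on each of the $L$ sets. A $p$-random set avoids all of them with probability at most $(1-c^r)^L$, and it has size $k$ with probability at least $1/(n+1)$. On a bounded set, the traces of a $p$-random set and of a uniform $k$-set have asymptotically the same distribution.
\end{proof}

The next lemma is the main tool of this section.

\begin{lem}\label{lem-shatter}
Fix $r$ and $0<\varepsilon\le1$. Let $k\to\infty$, $k\le2n/3$, and let $\hg\subset\binom{[n]}k$ have density $e^{-o(k)}$. Choose independently a uniform $F\in\hg$, a uniform $D\in\binom{[n]}r$ and an $\varepsilon p$-random set $Q$. Then whp the members of $\hg$ contained in $F\cup Q\cup D$ shatter $D$.
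\end{lem}

\begin{proof}
For $H\subset[n]$ let $\hg_H=\hg\cap\binom Hk$, and let $g(H)$ be its density in $\binom Hk$. Call a pair $(H,A)$ with $A\in\binom Hr$ {\it good} if $\hg_H$ shatters $A$.

First consider $H_0=F\cup Q$ and a uniform $r$-subset $D_0$ of $H_0$. Whp $(1+\varepsilon/4)k\le|H_0|\le3k$. Conditioned on $|H_0|=h$, the probability that $H_0$ equals a given $h$-set $H$ is $g(H)/\bigl(\mu(\hg)\binom nh\bigr)$. Hence $g(H_0)\ge\mu(\hg)/k=e^{-o(k)}$ with probability at least $1-1/k$.

For such $H_0$, almost all $r$-subsets are shattered by $\hg_{H_0}$. Otherwise $\Omega(k)$ pairwise disjoint ones are not, and Fact \ref{fact-pattern} gives $g(H_0)\le e^{-\Omega(k)}$. So $(H_0,D_0)$ is good whp.

Now let $H_1=F\cup Q\cup D$. Whp $|H_1|\le4k$. Condition on $F$, and let $H\supset F$, $|H|\le4k$ and $A\in\binom Hr$. Then
\[
\frac{\Pr[(H_1,D)=(H,A)]}{\Pr[(H_0,D_0)=(H,A)]}=\frac{\binom{|H|}r}{\binom nr}(\varepsilon p)^{-|A\setminus F|}\le\left(\frac{|H|}{\varepsilon k}\right)^r\le\left(\frac4\varepsilon\right)^r .
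\]
Therefore $(H_1,D)$ is also good whp.
\end{proof}

For an $r$-set $D$ define the up-set
\[
\begin{aligned}
\hu_D=\{H\subset[n]\colon\ &\text{for each $z\in D$ there is $G_z\in\hg$}\\
&\text{with $G_z\cap D=D-z$ and $G_z\subset H\cup D$}\}.
\end{aligned}
\]
Lemma \ref{lem-shatter} shows that $F\cup Q\in\hu_D$ whp.

\begin{fact}\label{fact-U}
If $D\subset Y$ and $\hg|_Y$ is $(r-1)$-simplex-free, then $\hu_D$ is $r$-wise intersecting.
\end{fact}

\begin{proof}
Suppose that $H_z\in\hu_D$, $z\in D$, have no common point. Choose $G_z\in\hg$ with $G_z\cap D=D-z$ and $G_z\subset H_z\cup D$. The sets $G_z\cap Y$ form an $(r-1)$-simplex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-sparse}]
Suppose that $\min_x|\hg(\bar x)|=e^{-o(k)}\binom nk$. Let $X$ be the set of points lying in at least $0.9|\hg|$ members. Three such points would give $0.7\mu(\hg)\le p^3$, so $|X|\le2$.

Apply Lemma \ref{lem-shatter} with $\varepsilon=1$ to $\hg$ and to each $\hg(\bar x)$, $x\in X$. We find one set $D$ such that $F\cup Q\in\hu_D$ whp, whichever of these at most three families $F$ is drawn from. For every point $x$, one of these choices makes $x\notin F\cup Q$ with probability at least $0.1(1-p)$. So $\hu_D$ is non-trivial, and Facts \ref{fact-BD} and \ref{fact-U} give $\mu_{3p}(\hu_D)\le(3p)^{s+0.4}=o(p^s)$.

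On the other hand, a uniform $k$-set $K$ satisfies $K\cup Q\in\hu_D$ with probability at least $(1-o(1))\mu(\hg)$. A $2p$-random set whp has at least $k$ points, and then a random $k$-subset of it is uniform. Taking the union with $Q$, we get $\mu_{3p}(\hu_D)\ge(1-o(1))p^s/2$, a contradiction.
\end{proof}

In Lemma \ref{lem-dense}, adding $Q$ may raise the density above $1/2$, where Fact \ref{fact-BD} is false. We therefore modify $\hu_D$ so as to return to density at most $1/2$.

\begin{proof}[Proof of Lemma \ref{lem-dense}]
Let $F$ be uniform in $\hg$, and put $q=\min\{p,1/2\}$. In Lemma \ref{lem-shatter} we have $D\subset Y$ with probability $\Omega(1)$. Letting $\varepsilon\to0$ slowly, with $\varepsilon\ge n^{-1/3}$, we can therefore fix $D\subset Y$ such that $\hu=\hu_D$ has the following property:
\begin{equation}\label{eq-sprinkle}
F\cup Q\in\hu\text{ whp, whenever $Q$ is $\delta$-random with $\delta\ge\varepsilon$.}
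\end{equation}
By Fact \ref{fact-U}, $\hu$ is $r$-wise intersecting. The function $\mu_{q+\delta}(\hu)$ is non-decreasing in $\delta$ and bounded. Hence one of the values $\delta=6^i\varepsilon\le\sqrt\varepsilon$, $i\ge1$, satisfies
\begin{equation}\label{eq-flat}
\mu_{q+\delta}(\hu)-\mu_{q+\delta/6}(\hu)=o(1).
\end{equation}
A $(q+\delta/4)$-random set whp has at least $k$ points. Adding an $\varepsilon$-random set and using \eqref{eq-sprinkle} as in the previous proof, we get
\begin{equation}\label{eq-large}
\mu_{q+\delta/2}(\hu)\ge\mu(\hg)-o(1).
\end{equation}

Choose disjoint sets $Q_1,\dots,Q_r$ by putting each point independently into $Q_i$ with probability $\delta/r$, and let $Q$ be their union. Define the up-sets
\[
\hw=\{A\colon A\cup Q\in\hu\},\qquad \hv=\{A\colon(A\cup Q)\setminus Q_i\in\hu\text{ for all }i\}\subset\hw .
\]
If $A_1,\dots,A_r\in\hv$, then the sets $(A_i\cup Q)\setminus Q_i$ have a common point, and it is not in $Q$. So $\hv$ is $r$-wise intersecting.

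Let $A$ be $q$-random. Then $A\cup Q$ is $q'$-random with $q+\delta/2\le q'\le q+\delta$. Its subset $(A\cup Q)\setminus Q_i$ is $q''$-random with $q''=q+\delta(1-1/r-q)\ge q+\delta/6$. By \eqref{eq-flat} and \eqref{eq-large}, the expectation of $\mu_q(\hw\setminus\hv)$ is $o(1)$, and that of $\mu_q(\hw)$ is at least $\mu(\hg)-o(1)$.

Since $\mu(\hg)=\Omega(1)$, Markov's inequality and \eqref{eq-sprinkle} allow us to fix $Q_1,\dots,Q_r$ so that
\[
\mu_q(\hw)\ge0.9\mu(\hg),\qquad\mu_q(\hw\setminus\hv)=o(1),\qquad|\hg\setminus\hw|=o(|\hg|).
\]
As $2^{-0.4}<0.8$, we have $\mu_q(\hv)>q^{s+0.4}$. By Fact \ref{fact-BD} the members of $\hv$ have a common point $x$, and so $\mu_q(\hw(\bar x))=o(1)$.

Since $k\le qn+O(1)$, a $q$-random set misses $x$ and has at least $k$ points with probability $\Omega(1)$. As $\hw$ is an up-set, it follows that $\hw(\bar x)$ contains only $o\bigl(\binom nk\bigr)$ sets of size $k$. This proves the lemma.
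\end{proof}

\section{Proof of Lemma \ref{lem-small}}

In this section every fixed power of $k$ is $n^{o(1)}$. The first step uses weights on $(k-1)$-sets, a standard device for this problem (cf.\ \cite{Ch,F81,Cu}).

\begin{claim}\label{claim-shadow}
Every $d$-simplex-free $k$-graph $\hg$ satisfies $|\hg|\le|\partial\hg|+k^{d+2}\binom n{k-2}$. If $k=d+1$, then $|\hg|\le|\partial\hg|$.
\end{claim}

\begin{proof}
Let $\deg S$ be the number of edges containing $S$, and put $\omega(F)=\sum_{z\in F}1/\deg(F-z)$. Then $\sum_{F\in\hg}\omega(F)=|\partial\hg|$. So it suffices to count the {\it light} edges, those with $\omega(F)<1$.

If $F$ is light, then $\deg(F-z)\ge2$ for all $z\in F$, and $\deg(F-z)\ge3$ for some $z$. Assign to $F$ a $d$-subset $D$ containing such a point. By Fact \ref{fact-exchange}, no edge meets $F$ in exactly $D$.

Fix $D$ and a light edge $F$ assigned to it. Every light edge $F'$ assigned to $D$ contains a point $c\in F\setminus D$. There is an edge $F-c+c'\ne F$, and $F'$ also contains a point of this edge outside $D$. So at most $k^2\binom{n-d-2}{k-d-2}$ light edges are assigned to $D$, and none if $k=d+1$. Summing over $D$ proves the claim.
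\end{proof}

\begin{claim}
For some $x$, the family $\hm=\binom{[n]-x}{k-1}\setminus\hf(x)$ has density $\eta\le n^{-1+o(1)}$.
\end{claim}

\begin{proof}
By Claim \ref{claim-shadow}, $\mu(\partial\hf)\ge1-n^{-1+o(1)}$. Give each $S\in\partial\hf$ a colour $c(S)$ such that $S+c(S)\in\hf$.

Choose at random distinct points $a_0,\dots,a_d$ and pairwise disjoint $(k-1-d)$-sets $E_0,\dots,E_d$ avoiding them. Put $S_i=\{a_h\colon h\ne i\}\cup E_i$. With probability $1-n^{-1+o(1)}$, every $S_i$ is coloured and no colour $c(S_i)$ lies in $\bigcup_hS_h$. In that case the edges $S_i+c(S_i)$ form a $d$-simplex unless all the colours agree. Hence two random $(k-1)$-sets with exactly $d-1$ common points have the same colour with probability $1-n^{-1+o(1)}$.

In a random ordering of $[n]$, take $d+1$ intervals of length $k-1$, each shifted by $k-d$ from the previous one. Consecutive intervals share $d-1$ points, and the first and last are disjoint. So the same estimate holds for two random disjoint $(k-1)$-sets, and hence for two independent ones. Thus one colour $x$ is used on a proportion $1-n^{-1+o(1)}$ of all $(k-1)$-sets.
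\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-small}]
Let $\hb=\hf(\bar x)$. All densities below refer to the ground set $[n]-x$. By assumption,
\begin{equation}\label{eq-deficit}
|\hm|-|\hb|\le\binom k{d-1}\binom n{k-d}.
\end{equation}

Call a $(d-1)$-set $G$ {\it bad} if $G\subset T$ and $G\notin\hf(x)|_T$ for some $T\in\hb$. Almost all $(k-1)$-sets containing a bad set $G$ meet this $T$ exactly in $G$, and so lie in $\hm$. Thus the bad sets have density at most $2\eta$. By Fact \ref{fact-trace}, every $d$-subset of a member of $\hb$ contains a bad set. So these $d$-subsets have density at most $2d\eta$.

We use the following consequence of Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lo}. If the $i$-subsets of the members of an $m$-graph have density $\beta$, then the $m$-graph has density at most $\beta^{m/i}$.

\medskip\noindent{\bf Case 1.} $k\ge d+2$.

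Here $\mu(\partial\hb)\le(2d\eta)^{1+1/d}$. By Fact \ref{fact-shadow}, $|\hb|\le k|\partial\hb|\le n^{-1/d+o(1)}|\hm|$. Together with \eqref{eq-deficit} this gives $|\hb|\le n^{-1/d+o(1)}\binom n{k-d}$.

\medskip\noindent{\bf Case 2.} $k=d+1$.

Let $\hp=\partial\hb$, so that $\mu(\hp)=o(1)$. Let $\hn=\hm\setminus\hp$ be the family of $d$-subsets of $[n]-x$ lying in no edge of $\hf$.

Suppose that a $(d+1)$-set $A\subset[n]-x$ has a subset in $\hp$, a $d$-subset outside $\hp$, and no subset in $\hn$. Then $A\notin\hf$. So each $d$-subset of $A$ extends to an edge by a point outside $A$. One of them extends by $x$ and another by a different point, and we get a $d$-simplex.

As this is impossible, choosing $A$ and one of its $d$-subsets at random gives $\mu(\hp)\le\mu(\hp)^{1+1/d}+(d+1)\mu(\hn)$. Hence $|\hm|\le|\hp|+|\hn|=O(|\hn|)$.

There are $O(|\hm|/n)$ bad sets. Each member of $\hp$ contains one, and each bad set lies in at most two members of $\hf(x)$. By Claim \ref{claim-shadow},
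\[
|\hb|\le|\hp|\le|\hm|-|\hn|+O(|\hm|/n)\le(1-\Omega(1))|\hm|.
\]
Now \eqref{eq-deficit} gives $|\hm|=O(n)$. So the union $Z$ of the bad sets has bounded size. Every $T\in\hb$ has at most one point outside $Z$, since otherwise a $d$-subset of $T$ would contain no bad set.

Fix $S\in\binom Zd$ and $A\in\binom S{d-1}$. If $S+z$ and $S+z'$ are distinct members of $\hb$, they form a $d$-simplex with the $k$-sets $\{x,z,z'\}\cup(A-a)$, $a\in A$. So some set $\{z,z'\}\cup(A-a)$ lies in $\hm$. Thus $S$ lies in $O(\sqrt{|\hm|})$ members of $\hb$, and $|\hb|=O(\sqrt n)=o(n)$.
\end{proof}

\section{Proof of Lemma \ref{lem-sum}}

Assume that $\sum_i|\hc_i|\ge N+j-1$ and that $\hc_j$ is the largest family, so that $|\hc_j|\ge N/j$. Call the sets $V\setminus(C_1\cup\dots\cup C_{j-1})$, $C_i\in\hc_i$, {\it remainders}. Each has at least $u$ points. Fix a $u$-subset $U$ of a remainder. Then $\hc_j$ is contained in the family $\hn$ of the $N$ sets $C\in\binom Va$ with $|U\setminus C|\le t$.

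If no other $u$-set lies in a remainder, then $C_1,\dots,C_{j-1}$ always partition $V\setminus U$. In that case $\hc_1,\dots,\hc_{j-1}$ have one member each, and we are done. So let $U'\ne U$ be any other $u$-subset of a remainder, and put $e=|U'\setminus U|$. Every $C\in\hc_j$ also satisfies $|U'\setminus C|\le t$.

Choose $C\in\hn$ uniformly. There are $\binom ui\binom{v-u}{a-u+i}$ members with $|U\setminus C|=i$. Lowering $i\le t$ by one multiplies this number by $O(1/v)$, so whp $|U\setminus C|=t$. Given this, $U\setminus C$ is a uniform $t$-subset of $U$, and $C\setminus U$ is a uniform $b$-subset of $V\setminus U$, where $b=a+t-u$. Put
\[
\rho=\frac b{v-u}\le\frac ba=1-\Omega(1).
\]
If $e\ge t$, then $1/j\le|\hc_j|/N\le\binom et\rho^{e-t}+o(1)$. Hence $e\le e_0$ for a constant $e_0$ independent of $U'$.

It follows that whp $U\setminus C\subset U'$. In that case $|U'\setminus C|\le t$ forces $U'\setminus U\subset C$. Therefore
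\[
N/j\le|\hc_j|\le(\rho+o(1))N.
\]
In particular $\rho$ is bounded away from $0$ and $1$, and $N\ge\binom{v-u}b=e^{\Omega(v)}$.

Every remainder has at most $e_0$ points outside $U$ and at least $u$ points in all. So there are only $v^{O(1)}$ remainders, and the sets $C_1,\dots,C_{j-1}$ overlap in at most $e_0$ points. With the other sets fixed, $C_i$ is determined by the remainder and by its overlap with them. Hence $|\hc_i|\le v^{O(1)}$ for $i<j$. Altogether $\sum_i|\hc_i|\le(\rho+o(1))N<N$, a contradiction.\qed

\section{Proof of Theorem \ref{thm-value}}

Part (ii) follows from \eqref{eq-lower} and Fact \ref{fact-weight}. For the other parts let $\hg$ attain $W$, and let $\hg_i$ be the family of its members of size $i$.

\begin{proof}[Proof of (i)]
Consider a sequence in which $\lambda=k^2/n$ satisfies $\lambda/\log k\to\infty$. The case $k=\Omega(n)$ was settled in Case 1 of Section 2, so let $k=o(n)$.

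Let $\xi=|E\cap T|$ for a uniform $(k-1)$-subset $E$ of $[n]-1$. This hypergeometric variable lies in $[\lambda/2,2\lambda]$ with probability $1-e^{-\Omega(\lambda)}$. From $w(\hg)\ge w(\hg^*)$ we get $\mathbb E\,\mu(\hg_\xi)\ge\mathbb E\,\xi/k$. So some $i\in[\lambda/2,2\lambda]$ has $\mu(\hg_i)\ge i/k-e^{-\Omega(\lambda)}$.

Apply Lemma \ref{lem-sparse} to $\hg_i\subset\binom Ti$ with $s=1$ and $r=d$. It gives $x\in T$ such that all but $e^{-\Omega(\lambda)}\binom ki$ of the $i$-sets through $x$ belong to $\hg$.

Suppose that $G\in\hg$, $x\notin G$ and $A\in\binom G{d-1}$. Choose random pairwise disjoint $(i-d+1)$-sets $E_z\subset T\setminus(A+x)$, $z\in A$. Each set $(A-z+x)\cup E_z$ is uniform among $k^{-O(1)}\binom ki$ sets, so whp all of them are in $\hg$. With $G$ they form a $(d-1)$-simplex, a contradiction. Hence $\hg$ is contained in a copy of $\hg^*$, and (i) follows from Theorem \ref{thm-main}.
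\end{proof}

\begin{proof}[Proof of (iii)]
The graph $\hg_2$ is triangle-free, so Mantel's theorem gives $|\hg_2|\le\lfloor k^2/4\rfloor=\ex(k,3)$. As $w_k=0$, it suffices to exclude a member $G$ of size $i$ with $3\le i<k$. Each point outside such a $G$ has at most one neighbour in $G$. Thus
\[
|\hg_2|\le\left\lfloor\frac{i^2}4\right\rfloor+\left\lfloor\frac{(k-i)^2}4\right\rfloor+k-i\le\left\lfloor\frac{k^2}4\right\rfloor-\frac{(i-2)(k-i)}2\le\left\lfloor\frac{k^2}4\right\rfloor-\frac k8 .
\]
For $n\ge20k^2$ we have $k\kappa\le1/19$. By Fact \ref{fact-weight}, the members of size at least $3$ have total weight less than $kw_2/8$. This contradicts \eqref{eq-lower}.
\end{proof}

\section{Proof of Theorem \ref{thm-helly}}

We use the notation of Example \ref{ex-helly}. The definition of $j$ gives $3\le j\le d$ and $t+2\le y\le\ell+t$. The last inequality shows that some member of $\hh$ misses $j$, so $\hh$ is non-trivial.

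A subfamily of $\hh$ with empty intersection must contain the complements of all the $C_i$ and a member missing $j$. These $j$ sets have at most $t$ common points. So at most $j+t=d$ members of the subfamily already have empty intersection, and $\hh$ is $d$-Helly.

For the upper bound we need the following observation, which goes back to \cite{BD,Mu}.

\begin{fact}\label{fact-helly}
If $\hg\subset2^Y$ is $r$-Helly and $|Y|=h$, then $|\hg_i|\le\binom{h-1}{i-1}$ for $i>r$, and $|\hg_r|+|\hg_{r+1}|\le\binom hr$.
\end{fact}

\begin{proof}
Let $G\in\hg$ and $|G|>r$. Among the members missing at most one point of $G$, any $r$ intersect. So they all contain a point $g\in G$. Then $G-g$ is not in $\hg$ and lies in no other member of size $|G|$, which gives the second bound.

Bollob\'as's theorem \cite{B} states that a system of pairs $(A_l,B_l)$ of $a$-sets and $b$-sets, with $A_l\cap B_{l'}=\emptyset$ exactly when $l=l'$, has at most $\binom{a+b}a$ pairs. Applied to the pairs $(G-g,Y\setminus G)$, $G\in\hg_i$, it gives the first bound.
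\end{proof}

Consider a sequence of non-trivial $d$-Helly families with $|\hf|>|\hh|$, $n\to\infty$ and $j$ constant. We have $1/2\le p\le1-1/d$ and $\mu(\hf)\ge p^j-o(1)$. Call a point $x$ {\it heavy} if $|\hf(\bar x)|\le e^{-\Omega(n)}\binom nk$. There are at most $j$ heavy points.

\begin{claim}
If $Y$ is an intersection of edges and $|Y|=\Omega(n)$, then $Y$ contains a heavy point.
\end{claim}

\begin{proof}
We use the criterion of Berge and Duchet \cite{BeD}. For $A\in\binom Y{d+1}$, consider the edges containing at least $d$ points of $A$. Any $d$ of them intersect, so they have a common point $c(A)$. They include the edges whose intersection is $Y$, so $c(A)\in Y$. No edge has trace $A-c(A)$ on $A+c(A)$.

By Fact \ref{fact-pattern}, a maximal collection of pairwise disjoint sets of the form $A+c(A)$ is bounded. Let $Z$ be its union. Then $c(A)\in Z$ whenever $A\subset Y\setminus Z$. So some $x\in Z$ equals $c(A)$ for $\Omega(n)$ pairwise disjoint sets $A$. No member of $\hf(\bar x)$ contains any of these sets, and Fact \ref{fact-pattern} shows that $x$ is heavy.
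\end{proof}

Applying the claim repeatedly, we obtain a set $J$ of heavy points such that every intersection of edges that is disjoint from $J$ has size $o(n)$. Any $j-2$ edges have at least $\ell=\Omega(n)$ common points, so their intersection meets $J$. As $\hf$ is non-trivial, this implies $|J|\ge j-1$. Put $V=[n]\setminus J$.

\medskip\noindent{\bf Case 1.} $|J|=j$.

Almost all $k$-sets containing $J$ are edges, so $\hf(J)$ shatters every bounded subset of $V$. Let $X_1,\dots,X_h$ be a minimal collection of edges whose intersection $Y$ is disjoint from $J$. We claim that $|Y|\le d-h$.

Otherwise take $A\in\binom Y{d-h+1}$, and for each $z\in Y$ an edge $F_z\supset J\cup(A-z)$ missing $z$. The sets $X_i$ and $F_z$ have empty intersection. Any subfamily with empty intersection must contain all $X_i$ and all $F_z$ with $z\in A$. These are $d+1$ edges, contradicting the Helly property.

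Thus $n-h\ell\le d-h$, which means $h\ge j$. So no edge misses two points of $J$. Moreover, any edges $X_i\in\hf(\bar i)$, $i\in J$, have at most $t$ common points.

If $y=o(n)$, then $|\hh|-\binom{n-j}{k-j}\ge\binom{n-j-y+1}{k-j+1}=e^{-o(n)}\binom nk$. This exceeds the number of edges not containing $J$, contrary to $|\hf|>|\hh|$. So we may assume $y=\Omega(n)$. Apply Lemma \ref{lem-sum} to the complements in $V$ of the members of the $\hf(\bar i)$, with $a=\ell-1$ and $u=y-1$. It gives $|\hf|\le\binom{n-j}{k-j}+N+j-1=|\hh|$, a contradiction.

\medskip\noindent{\bf Case 2.} $|J|=j-1$.

Again no edge misses two points of $J$, since otherwise $j-2$ edges would have an intersection disjoint from $J$. Choose $X_i\in\hf(\bar i)$ for $i\in J$, and let $Y=\bigcap_iX_i$. Then $y\le|Y|=o(n)$.

Put $\hs=\hf(J)$, $m=k-j+1$ and $r=t+1$. An $h$-simplex in $\hs|_Y$ gives, together with the $X_i$, an $(h+j-1)$-simplex in $\hf$. So $\hs|_Y$ is $r$-Helly. In the notation of Lemma \ref{lem-gap}, with $P_r$ the Helly property, we have $|\hh|=S^*(y)+j-1$.

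We claim that $S(h)=S^*(h)$ for $r+1\le h=o(n)$. For $h=r+1$ this holds because some $r$-set must be missing from the trace. Let $h\ge r+2$. The number of $m$-sets with a given trace of size $i$ is $w_i'=\binom{|V|-h}{m-i}$. As $\ell\le k-d+1$,
\[
\frac{w'_{r+1}}{w'_r}=\frac{k-d}{\ell-h+r+1}\ge1.
\]
The trace of $\hs^*(Y,a)$ attains all the bounds of Fact \ref{fact-helly}. Replacing members of size $r+1$ by at most as many members of size $r$ cannot increase the weight, so the claim follows.

The function $S^*$ is non-increasing, so $|\hs|\le S^*(y)$. Since $|\hf|>|\hh|$, some $\hf(\bar i)$ has two members. There are now two possibilities.

If some choice of the $X_i$ gives $|Y|>y$, then
\[
|\hs|\le S^*(y+1)\le S^*(y)-\binom{|V|-y-1}{m-r}.
\]
Otherwise the complements of the $X_i$ are always pairwise disjoint. Then two choices give distinct sets $Y,Y'$ of size $y$, and Lemma \ref{lem-gap} applies.

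In both cases $|\hs|\le S^*(y)-e^{-o(n)}\binom nk$. Only $e^{-\Omega(n)}\binom nk$ edges fail to contain $J$, so $|\hf|<|\hh|$. This contradiction completes the proof.\qed

\section{Concluding remarks}

Our proofs give no useful value of $n_0(d)$. They also leave open the simplex-free problem for $(d+1)k/d\le n<2k-d+2$. For $n<dk/(d-1)$ this is the problem of non-trivial $(d+1)$-wise intersecting families.

For $d=3$, Theorem \ref{thm-value} gives a closed formula except when $k^2/(C\log k)<n<20k^2$. We expect that no third construction appears in this window.

\begin{conj}
For $k\ge4$, $n\ge2k-1$ and $n$ sufficiently large,
\[
W(n,k,3)=\max\left\{|\hht_3|-1,\ w_0+kw_1+\lfloor k^2/4\rfloor w_2\right\}.
\]
\end{conj}

\end{document}
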